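\documentclass[10pt]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pol}{\mathbb{P}}
\newcommand{\Dx}{{\Delta x}}
\newcommand{\Dt}{{\Delta t}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tU}{\widetilde U}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Galerkin schemes for KdV]{Unconditional convergence and sharp
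rates for a higher-order scheme for the Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the implicit Galerkin scheme of Dutta, Koley and Risebro for
the KdV equation on the line, with elements of any degree $r\ge2$. For
all initial data in $L^2$ and all $T>0$, the whole family of
approximations converges to the solution in $C([0,T];L^2(\R))$, with no
relation between $\Dt$ and $\Dx$. Let $p=2\lfloor r/2\rfloor$. For data
in $H^s$, $0<s\le\min\{6,p+3/2\}$, the error is of order
$\Dt^{s/6}+\Dx^{2ps/(2p+3)}$, and examples show that both exponents are
sharp. The results also hold for the standard Galerkin method.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns finite element approximations of the Cauchy problem
for the Korteweg--de Vries (KdV) equation
\begin{equation}\label{eq:main}
\begin{cases}
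u_t+(\frac{u^2}2)_x+u_{xxx}=0,& (x,t)\in\R\times(0,T),\\
u(x,0)=u_0(x),& x\in\R,
\end{cases}
\end{equation}
where $T>0$ is arbitrary and the real function $u_0$ is only assumed to
be in $L^2(\R)$. This problem is globally well posed
\cite{Bourgain,KPV}. The proof rests on dispersive estimates that a mesh
does not preserve, because a mesh carries spurious waves, some with zero
group velocity; see \cite{IZ,LiuB}.

Dutta, Koley and Risebro \cite{DKR} combined the implicit Euler method
with a weighted Galerkin method for $C^1$ piecewise polynomials of
degree $r\ge2$. Their weight increases on an interval $(-R,R)$, where it
yields a discrete form of Kato's smoothing effect \cite{Kato}. For
$u_0\in L^2$ and $\Dt=\mathcal O(\Dx^2)$, they proved that a subsequence
converges in $L^2(0,T;L^2(-R,R))$ to a weak solution on $(-R+1,R-1)$.
Their time $T$ is limited by the size of the data. Compactness results
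of this kind for other schemes are found in \cite{AF,HKR,DR,DS}.

Regarding rates for rough data on the line, Court\`es, Lagouti\`ere and
Rousset \cite{CLR} treated a difference scheme with mollified $H^s$
data, $s\ge3/4$, under a CFL condition. Their order is $s/(12-2s)$ for
$s\le3$. They use a relative energy estimate that requires
$u_x\in L^1_tL^\infty_x$, and this is the source of the threshold $3/4$.
On the torus, rougher data have been reached by Fourier methods that
contain the exact Airy group. Rousset and Schratz \cite{RS} obtained
rates for $s>0$ and convergence for short times for $s=0$; see also
\cite{LW}. Cao, Li, Wu and Yao \cite{CLWY} estimated the error in
$H^{-1/2}$ for $-1/2<s\le0$. On an interval with a dissipative boundary,
Liu \cite{LiuA,LiuB} obtained rates for weighted Hermite cubics and
small $L^2$ data; there the smoothing acts on the whole domain. A
related problem is the continuum limit of the FPU lattice \cite{KL}.

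We return to the scheme of \cite{DKR}, without modifying it. Let $p$ be
the largest even integer with $p\le r$. Our main result,
Theorem~\ref{theo:main}, is the estimate
\begin{equation}\label{eq:intro}
\sup_{0\le t\le T}\norm{u^{\Dx}(t)-u(t)}_{L^2(\R)}\le
C\bigl\|\min\{1,\Dt\langle\xi\rangle^6+\Dx^p\langle\xi\rangle^{p+3/2}\}
\,\widehat u_0\bigr\|_{L^2(\R)}.
\end{equation}
It holds as soon as $\Dx$, $\Dt$ and the norm on the right are small,
and $C$ depends on $u_0$ only through $\norm{u_0}_{L^2}$. Thus the time
restriction, the CFL condition, the subsequence and the localization in
\cite{DKR} can all be removed. Moreover, \eqref{eq:intro} gives a rate
for every $s>0$, and Theorem~\ref{theo:sharp} shows that this rate is
sharp for $s\le\min\{6,p+3/2\}$. We do not determine the best spatial
order for $s>p+3/2$. Unlike \cite{DKR}, we use the well posedness
theory, so we do not obtain a new existence proof.

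As in \cite{CLR}, we estimate the energy of the difference $w$ between
the approximation and a smooth solution $U$. Our main tool is a bound
for $\iint U_xw^2$ that does not involve $\norm{U_x}_{L^\infty}$. It
comes from a cubic correction of the energy, an idea taken from normal
form theory \cite{BIT,HITW}. The correction must also handle the
spurious waves. For this we prove that, in every degree, their
dispersion curves have only nondegenerate critical points. The weight is
treated as a perturbation, and may be constant.

Section~\ref{sec:scheme} contains the scheme, its solvability and its
dispersion relation. Convergence is proved in
Section~\ref{sec:convergence}, and Section~\ref{sec:examples} gives the
examples. The nondegeneracy is proved in Appendix~\ref{sec:app}.

\section{Numerical Scheme}\label{sec:scheme}
We abbreviate $h=\Dx\le1$ and $\tau=\Dt\le1$, and assume that $T/\tau$
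is an integer. We set $t_n=n\tau$ and $\delta w^n=w^n-w^{n-1}$. The
inner product and norm of $L^2(\R)$ are $(\cdot,\cdot)$ and
$\norm\cdot$, the Fourier transform is unitary, and
$\langle\xi\rangle=(1+\xi^2)^{1/2}$. Constants, including those implied
by $\lesssim$, are independent of $h$ and $\tau$.

The weight is any function such that
\begin{equation}\label{eq:weight}
\varphi\in W^{3,\infty}(\R),\qquad \varphi\ge1,\qquad\varphi_x\ge0 .
\end{equation}
This includes the weights of \cite{DKR} and $\varphi\equiv1$. We use the
norms
\[
\norm w_\varphi^2=(w,\varphi w),\qquad
\tn w^2=\norm w^2+\norm{\sqrt{\varphi_x}\,w_x}^2,\qquad
\norm w_Z=\norm w+\norm{w_x}_\infty .
\]
Since $\varphi_x\ge0$, Taylor's formula gives
$\varphi_{xx}^2\le2\norm{\varphi_{xxx}}_\infty\varphi_x$. Hence
$\sqrt{\varphi_x}$ is Lipschitz. It is also in $L^2$, so
\begin{equation}\label{eq:emb}
\norm{\sqrt{\varphi_x}\,w}_\infty\lesssim\tn w\lesssim\norm w_Z .
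\end{equation}

\subsection{Variational formulation}
Fix $r\ge2$, put $p=2\lfloor r/2\rfloor$, and let
\[
S_h=\{v\in H^2(\R)\mid v\in\Pol_r([jh,(j+1)h])\text{ for all }j\in\Z\}.
\]
Let $P$ and $P_\varphi$ be the orthogonal projections onto $S_h$ for
$\norm\cdot$ and $\norm\cdot_\varphi$. The form $a(w,v)=(w_x,v_{xx})$ is
skew-symmetric, and we define $A_h$ on $S_h$ by $(A_hw,v)=a(w,v)$. The
scheme of \cite{DKR} starts from $u^0=Pu_0$ and seeks $u^n\in S_h$ with
\begin{equation}\label{eq:scheme}
(\delta u^n,\varphi v)+\tau(u^nu^n_x,\varphi v)+\tau a(u^n,\varphi v)=0
\qquad\text{for all }v\in S_h .
\end{equation}
We write $u^{\Dx}$ for the piecewise linear interpolant in time of the
$u^n$. Integration by parts gives Kato's identity
\begin{equation}\label{eq:kato}
a(w,\varphi w)=\frac32\int\varphi_xw_x^2\,dx
-\frac12\int\varphi_{xxx}w^2\,dx .
\end{equation}

The first lemma allows us to move the weight through the projections.
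Its proof uses the weighted norm technique of \cite{CT}. Put
$\varsigma=\sqrt{\varphi_x}+C_0h$, where $C_0$ is a large constant
depending on $r$ and $\varphi$. By the inverse inequality,
$\norm{\varsigma v_x}\lesssim\tn v$ on $S_h$.

\begin{lemma}\label{lem:super}
Let $\psi\in\{\varphi,\varphi^{1/2},\varphi^{-1/2}\}$,
$Q\in\{P,P_\varphi\}$ and $v\in S_h$. Then $e=\psi v-Q(\psi v)$
satisfies
\begin{equation}\label{eq:super}
\norm{\varsigma^{-1}\partial_x^ke}\lesssim h^{2-k}\tn v,\qquad k=0,1,2.
\end{equation}
\end{lemma}
\begin{proof}
Let $\cI$ be a local spline projector onto $S_h$ \cite{Schumaker}. For
each cell $I$,
\[
h^k\norm{\partial_x^k(f-\cI f)}_{L^2(I)}\lesssim
h^j\norm{\partial_x^jf}_{L^2(I^*)},\qquad k\le\min\{j,2\},\quad j\le3,
\]
where $I^*$ consists of a fixed number of neighbouring cells. On $I^*$
the function $\varsigma$ is constant up to a factor
$1+\mathcal O(C_0^{-1})$, and $|\psi_x|+h|\psi_{xx}|\lesssim\varsigma^2$.
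If bars denote means over $I^*$, then on $I$
\[
e_0:=(1-\cI)(\psi v)
=\bar v(1-\cI)\psi+(1-\cI)\bigl((\psi-\bar\psi)(v-\bar v)\bigr).
\]
Take $j=3$ for the first term and $j=2$ for the second. The Poincar\'e
and inverse inequalities then give \eqref{eq:super} for $e_0$.

We have $e=e_0-z$ with $z=Qe_0$. In the inner product that defines $Q$,
\[
\langle z,\varsigma^{-2}z\rangle=\langle e_0,\varsigma^{-2}z\rangle
+\langle z-e_0,(1-\cI)(\varsigma^{-2}z)\rangle .
\]
Subtracting the mean of $\varsigma^{-2}$ on each $I^*$ shows that
$\norm{\varsigma(1-\cI)(\varsigma^{-2}z)}\le CC_0^{-1}\norm{z/\varsigma}$,
with $C$ independent of $C_0$. For large $C_0$ we get
$\norm{z/\varsigma}\lesssim\norm{e_0/\varsigma}$. The inverse inequality
bounds the derivatives of $z$.
\end{proof}

\subsection{Solvability for one time step}
\begin{lemma}\label{lem:solve}
For each $M_1$ there is $\tau_0>0$, independent of $h$, such that
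\eqref{eq:scheme} has a solution with
$\norm{u^n}_\varphi\le2\norm{u^{n-1}}_\varphi$ whenever
$\norm{u^{n-1}}\le M_1$ and $\tau\le\tau_0$.
\end{lemma}
\begin{proof}
By \eqref{eq:emb},
$|(ww_x,\varphi w)|=\frac13|\int\varphi_xw^3|\lesssim\norm w^2\tn w$.
Let $\norm w_\varphi=2\norm{u^{n-1}}_\varphi$. By \eqref{eq:kato}, the
left side of \eqref{eq:scheme} with $u^n=v=w$ is at least
\[
\tfrac12\norm w_\varphi^2-C\tau(1+\norm w^2)\norm w^2,
\]
which is nonnegative for small $\tau$. Brouwer's theorem gives a
solution, with the stated bound, of the problem restricted to splines
supported in $[-jh,jh]$. As $j\to\infty$ with $h$ fixed, a subsequence
converges weakly in $H^2$ and locally uniformly. The limit satisfies
\eqref{eq:scheme} for compactly supported $v$, and by density for all
$v\in S_h$.
\end{proof}

\begin{definition}
Fix $K\ge2$. A solution of \eqref{eq:scheme} is admissible if
$\norm{u^n}_\varphi\le K\norm{u^{n-1}}_\varphi$ at each step.
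\end{definition}

\begin{remark}
The solution constructed in \cite[Lemma 2.1]{DKR} under a CFL condition
is admissible, with the constant $K$ of that lemma. Our results hold for
every admissible solution, so uniqueness for \eqref{eq:scheme} is not
needed.
\end{remark}

\subsection{The dispersion relation}
For $\theta\in\R$, let $S^\theta$ be the space of complex $C^1$
piecewise polynomials of degree at most $r$ on the mesh $\Z$ with
$v(x+1)=e^{i\theta}v(x)$. On this space, $(\cdot,\cdot)$ and $a$ denote
sesquilinear forms, integrated over $(0,1)$. The space has dimension
$r-1$ and depends analytically on $\theta$. By Rellich's theorem
\cite[Ch.~II, \S6]{KatoBook}, there are orthonormal bases
$\phi_l(\theta,x)=e^{i\theta x}\Psi_l(\theta,x)$ and real numbers
$\Omega_l(\theta)$, analytic in $\theta\in\R$, with
\[
a(\phi_l,v)=-i\Omega_l(\phi_l,v),\qquad v\in S^\theta,\quad1\le l\le r-1.
\]

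\begin{lemma}\label{lem:count}
Counted with multiplicity, the $2\pi$-periodic function
$\prod_l(\Omega_l(\theta)-\omega)$ has at most four zeros per period if
$\omega=0$, and at most two if $\omega\in\R\setminus\{0\}$.
\end{lemma}
The proof is in Appendix~\ref{sec:app}. We use the following
consequences. The dependence on the parity of $r$ has a known analogue
for first order equations \cite{Dupont,Ainsworth}.

\begin{lemma}\label{lem:disp}
After relabelling, and multiplying $\phi_1$ by a smooth unimodular
function of $\theta$, the following hold for $|\theta|<2\pi$.
\begin{itemize}
\item[(a)] Near $\theta=0$ we have $\int_0^1\Psi_1\,dx>0$,
$\phi_1(-\theta)=\overline{\phi_1(\theta)}$, and
\[
\Omega_1=\theta^3+\gamma\theta^{2p+3}+\mathcal O(\theta^{2p+4}),\qquad
\norm{\Psi_1-1}_{C^1[0,1]}\lesssim|\theta|^{p+1},
\]
where $0<|\gamma|<1$.
\item[(b)] If $\Omega_l'(\theta)=0$ and $(l,\theta)\ne(1,0)$, then
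$\Omega_l''(\theta)\ne0$.
\item[(c)] If $l\ne m$ and $\Omega_l(\theta)=\Omega_m(\theta)$, then
either $\Omega_l'(\theta)\Omega_m'(\theta)<0$, or else $\theta=0$, one
of the indices is $1$, and the other branch has nonzero slope.
\end{itemize}
\end{lemma}
\begin{proof}
Let $L_k$ be the Legendre polynomials on $[0,1]$, with $L_k(1)=1$. Then
$e:=e^{i\theta x}=\sum e_kL_k$, where
$e_k=c_k(i\theta)^k(1+\mathcal O(\theta))$ and $c_k=k!/(2k)!$. For small
$\theta\ne0$, put $g=\beta L_{r-1}+\sum_{k\ge r}e_kL_k$, with $\beta$
chosen so that $g(1)=e^{i\theta}g(0)$. Up to a factor
$1+\mathcal O(\theta)$, this gives
\[
\beta=\frac{rc_r}{2r+1}(i\theta)^{r+1}\quad(r\text{ even}),\qquad
\beta=2c_r(i\theta)^{r-1}\quad(r\text{ odd}).
\]
Hence $\norm g_{C^1}\lesssim|\theta|^p$ and
$(g,e)=\gamma\theta^{2p}+\mathcal O(\theta^{2p+1})$, where
$\gamma=-\frac{2p-1}{2p+1}c_p^2$ for even $r$ and
$\gamma=c_p^2/(2p+1)^2$ for odd $r$.

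The function $E=i\theta\int_0^xg$ vanishes at $0$ and $1$, and
$e-E\in S^\theta$. Since $g\perp\Pol_{r-2}$, we have $a(E,v)=0$ for
$v\in S^\theta$. The skew-Hermitian form
$a_\theta=a+i\theta^3(\cdot,\cdot)$ vanishes when one argument is $e$.
Therefore
\[
a_\theta(e-E,v)=-i\theta^3(E,v)=\mathcal O(\theta^{p+4})\norm v,
\qquad v\in S^\theta.
\]
So some eigenvalue, and by analyticity one branch $\Omega_1$, equals
$\theta^3+\mathcal O(\theta^{p+4})$. This accounts for three of the
zeros at $\omega=0$. By Lemma~\ref{lem:count} there is at most one more,
so $|\Omega_l|\gtrsim|\theta|$ near $0$ for $l\ne1$. It follows that
$e-E=c\phi_1+\phi^\perp$, with $\phi^\perp\perp\phi_1$ and
$\norm{\phi^\perp}\lesssim|\theta|^{p+3}$. Normalizing $\Psi_1$ to have
positive mean gives the statements on $\phi_1$. Finally,
\begin{align*}
i|c|^2(\theta^3-\Omega_1)+\mathcal O(\theta^{2p+6})
&=a_\theta(e-E,e-E)=a_\theta(E,E)\\
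&=a(E,e)+\mathcal O(\theta^{2p+5})
=-i\theta^3(g,e)+\mathcal O(\theta^{2p+5}).
\end{align*}
This proves (a), and also (b) and (c) at the level $\omega=0$.

At a level $\omega\ne0$, (b) is immediate from Lemma~\ref{lem:count}.
If two branches meet there, both zeros are simple and there are no
others in a period. The number of eigenvalues above $\omega$ is periodic
in $\theta$, so the two slopes have opposite signs.
\end{proof}

We recall the Bloch decomposition. For $y\in S_h$, let
\[
y_l(\xi)=\frac1{\sqrt{2\pi}}\int y(x)\overline{\phi_l(h\xi,x/h)}\,dx,
\qquad\omega_l(\xi)=h^{-3}\Omega_l(h\xi).
\]
Then $(A_hy)_l=-i\omega_ly_l$, and for any interval $\cJ$ of length
$2\pi$,
\[
y=\frac1{\sqrt{2\pi}}\sum_l\int_{\cJ/h}y_l(\xi)\phi_l(h\xi,x/h)\,d\xi,
\qquad\norm y^2=\sum_l\int_{\cJ/h}|y_l|^2\,d\xi .
\]
Fix a small $\theta_0>0$ and define
\[
\cR f=\frac1{\sqrt{2\pi}}\int_{|h\xi|\le\theta_0}
\widehat f(\xi)\phi_1(h\xi,x/h)\,d\xi .
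\]
This is a contraction from $L^2$ to $S_h$ that preserves real functions.
By Lemma~\ref{lem:disp}(a) and Plancherel's formula for the Bloch
transform, for $k=0,1$ and $k\le j\le p+1$,
\begin{equation}\label{eq:lift}
\begin{gathered}
\norm{\partial_x^k(\cR f-f)}\lesssim h^{j-k}\norm f_{H^j},\qquad
\norm{\partial_x^k(\cR f-f)}_\infty\lesssim
h^{j-k}\norm{\xi^j\widehat f}_{L^1},\\
\norm{A_h\cR f-\cR f_{xxx}}\lesssim h^{2p}\norm f_{H^{2p+3}} .
\end{gathered}
\end{equation}

\section{Convergence}\label{sec:convergence}
We use the following facts; see \cite{Bourgain,KPV,LP} and
\cite[Section 2]{CLR}. There is $b>1/2$ such that, for $u_0\in L^2$,
\eqref{eq:main} has a unique solution $u\in C(\R;L^2)$ that belongs
locally in time to the Bourgain space $X^{0,b}$. Its $L^2$ norm is
conserved. If $u$, $v$ are solutions with $\norm{u_0},\norm{v_0}\le M$,
then for $0\le t\le T+1$ and $k\ge0$,
\begin{equation}\label{eq:wp}
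\norm{u(t)-v(t)}\le C_{M,T}\norm{u_0-v_0},\qquad
\norm{u(t)}_{H^k}\le C_{M,T,k}\norm{u_0}_{H^k}.
\end{equation}
On each time interval of length one, the $X^{0,b}$ bound reads
\begin{equation}\label{eq:xsb}
\widehat u(t,\eta)=\int e^{it(\eta^3+\sigma)}f_\sigma(\eta)\,d\sigma,
\qquad\int\langle\sigma\rangle^{2b}\norm{f_\sigma}^2\,d\sigma\le C_M .
\end{equation}
On such an interval the Strichartz and local smoothing estimates give
\begin{equation}\label{eq:str}
\norm u_{L^4_tL^\infty_x}+\norm{u_x}_{L^\infty_xL^2_t}\le C_M .
\end{equation}

From now on $\norm{u_0}\le M$, and constants may depend on
$M,T,r,\varphi,K$. Set
\[
N=\min\{\tau^{-1/6},h^{-2p/(2p+3)}\},\qquad
\cE=\bigl\|\min\{1,\tau\langle\xi\rangle^6
+h^p\langle\xi\rangle^{p+3/2}\}\widehat u_0\bigr\| .
\]
Let $U$ solve the KdV equation with
$\widehat U(0)=\mathbf 1_{|\xi|\le N}\widehat u_0$. By \eqref{eq:wp}, on
$[0,T+1]$,
\begin{gather}
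\norm{U-u}+\tau\norm U_{H^6}+h^p\norm U_{H^{p+3/2}}
+h^{2p}\norm U_{H^{2p+3}}\lesssim\cE\le M,\label{eq:U1}\\
\norm{\xi^j\widehat U}_{L^1}\le C_jN^{j+1/2},\qquad j\ge0.\label{eq:U2}
\end{gather}
The equation, interpolation and $\norm U\le M$ also give
\begin{equation}\label{eq:U3}
\tau\norm{U_{tt}}+\tau\norm{U_{xt}}_\infty
\lesssim\tau\norm U_{H^6}\lesssim\cE .
\end{equation}
We define the residual of a sequence $\tU^n\in S_h$ by
\[
\mathcal F^n(v)=(\delta\tU^n/\tau+\tU^n\tU^n_x,\varphi v)
+a(\tU^n,\varphi v),\qquad v\in S_h .
\]

\begin{lemma}\label{lem:cons}
If $\tU^n=\cR U(t_n)$, then $|\mathcal F^n(v)|\lesssim\cE\tn v$.
\end{lemma}
\begin{proof}
Write $\varphi v=z+e$ with $z=P(\varphi v)$. At $t=t_n$,
\begin{align*}
\mathcal F^n(v)={}&(\delta\tU^n/\tau-\cR U_t,\varphi v)
+(A_h\cR U-\cR U_{xxx},z)\\
&+a(\tU-U,e)+(U_{xxx}-\cR U_{xxx},e)+(\tU\tU_x-\cR(UU_x),\varphi v).
\end{align*}
The first line is $\mathcal O(\cE\norm v)$ by \eqref{eq:U3},
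\eqref{eq:lift} and \eqref{eq:U1}. By \eqref{eq:lift} and
Lemma~\ref{lem:super}, the two terms with $e$ are
$\mathcal O(h^p\norm U_{H^{p+1}}\tn v)$. For the last term,
\eqref{eq:lift} and interpolation give
\[
\norm{\tU\tU_x-\cR(UU_x)}\lesssim
h^p\bigl(\norm{\widehat U}_{L^1}\norm U_{H^{p+1}}
+\norm{U_x}_\infty\norm U_{H^p}\bigr)
\lesssim h^p\norm U\norm U_{H^{p+3/2}} .
\]
Now use \eqref{eq:U1}.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $u^n$ solve \eqref{eq:scheme}, let $\tU^n\in S_h$ be any sequence
with $|\mathcal F^n(v)|\le\varepsilon\tn v$, and put $w^n=u^n-\tU^n$.
If $\norm{\tU^n},\norm{w^n}\le M_1$, then
\begin{multline}\label{eq:energy}
\norm{w^n}_\varphi^2-\norm{w^{n-1}}_\varphi^2
+\norm{\delta w^n}_\varphi^2+\tau\tn{w^n}^2\\
\le-\tau\int\varphi\tU^n_x(w^n)^2\,dx
+C_{M_1}\tau(\norm{w^n}^2+\varepsilon^2).
\end{multline}
\end{lemma}
\begin{proof}
We drop the index $n$. For $v\in S_h$,
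\begin{equation}\label{eq:w}
(\delta w/\tau,\varphi v)+a(w,\varphi v)
=(\tU w+\tfrac12w^2,(\varphi v)_x)-\mathcal F(v).
\end{equation}
For $v=w$, the first term on the right equals
$-\frac12\int\varphi\tU_xw^2+\int\varphi_x(\frac12\tU+\frac13w)w^2$.
By \eqref{eq:emb} the last integral is at most $C_{M_1}\norm w\tn w$.
Apply \eqref{eq:kato} and Young's inequality.
\end{proof}

\subsection{Bounds on the temporal difference}
The next lemma removes the weight from the equation for the error.

\begin{lemma}\label{lem:time}
Under the hypotheses of Lemma~\ref{lem:energy},
$y^n=P(\sqrt\varphi\,w^n)$ satisfies
\begin{equation}\label{eq:y}
|(\delta y^n/\tau+A_hy^n,z)|\le g_n\norm z_Z
\qquad\text{for all }z\in S_h,
\end{equation}
with $g_n=C_{M_1}(\tn{w^n}+\varepsilon)$.
\end{lemma}
\begin{proof}
Let $\psi=\sqrt\varphi$ and take $v=P_\varphi(z/\psi)=z/\psi-e$ in
\eqref{eq:w}. Then $(\delta w,\varphi v)=(\delta y,z)$.
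Lemma~\ref{lem:super} gives $\norm e_{H^2}\lesssim\tn z$, so
$\tn v+\norm{(\varphi v)_x}_\infty\lesssim\norm z_Z$. Since
$\norm{\tU w+w^2/2}_{L^1}\lesssim\norm w$, the right side of
\eqref{eq:w} is at most $C(\norm w+\varepsilon)\norm z_Z$. With
$e'=\psi w-y$, integration by parts gives
\[
a(w,\varphi v)-a(y,z)=-a(w,\varphi e)-(e'_{xx},z_x)
+\int\bigl(3\psi_xw_xz_x+\psi_{xx}(wz)_x\bigr)\,dx .
\]
We have $|\psi_x|\lesssim\varsigma^2$ and $|\psi_{xx}|\lesssim\varsigma$.
Together with Lemma~\ref{lem:super} for $e$ and $e'$, this bounds the
right side by $C\tn w\tn z$. Finally, use \eqref{eq:emb}.
\end{proof}

\subsection{Bounds on the cubic term}
We come to the main estimate. Let
$V^n=\tau^{-1}\int_{t_{n-1}}^{t_n}U\,dt$. Sums over $n$ run over
$n_0<n\le n_1$.

\begin{lemma}\label{lem:key}
For each $\kappa>0$ there are $T_0,h_0\in(0,1]$, depending only on
$\kappa,M,T,r$, with the following property. Let $h\le h_0$ and
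$0\le t_{n_0}<t_{n_1}\le\min\{T,t_{n_0}+T_0\}$. If real functions
$y^n\in S_h$ satisfy \eqref{eq:y} with some $g_n\ge\norm{y^n}$, then
\[
\Bigl|\tau\sum_n\int V^n_x(y^n)^2\,dx\Bigr|\le\kappa Y^2,\qquad
Y^2=\max_{n_0\le n\le n_1}\norm{y^n}^2
+\sum_n\bigl(\norm{\delta y^n}^2+\tau g_n^2\bigr).
\]
\end{lemma}
\begin{proof}
We begin with a summation by parts. Let $\cB$ be trilinear, and suppose
that $|\cB(f^n,y,y')|\le\beta\norm y\norm{y'}$ for all $n$. Then
\begin{equation}\label{eq:sbp}
\Bigl|\sum_n\bigl[\cB(\delta f^{n+1},y^n,y^n)+\cB(f^n,\delta y^n,y^n)
+\cB(f^n,y^n,\delta y^n)\bigr]\Bigr|\le2\beta Y^2,
\end{equation}
because the bracket equals
\[
\cB(f^{n+1},y^n,y^n)-\cB(f^n,y^{n-1},y^{n-1})
+\cB(f^n,\delta y^n,\delta y^n).
\]
Set
\[
N_1=h^{-p/(p+1)},\qquad \epsilon=\frac1{12(p+1)},\qquad
N_2=h^{-\epsilon}N .
\]
Then $hN_1=h^{12\epsilon}$, and $N_2/N_1\to0$ as $h\to0$, uniformly in
$\tau$. Let $0\le\chi\le1$ be smooth and even, equal to $1$ on $[-1,1]$
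and supported in $[-2,2]$. We write $D=-i\partial_x$.

\emph{Step 1: Low frequencies.}
Define the real function $q^n$ by $\widehat{q^n}=\chi(\xi/N_1)y^n_1$.
For $z=\cR\chi(D/N_1)\zeta$ we have $(y^n,z)=(q^n,\zeta)$. Insert this
$z$ in \eqref{eq:y}. Since $h^pN_1^{p+1}=1$, \eqref{eq:lift} gives
\begin{equation}\label{eq:q}
|(\delta q^n/\tau+q^n_{xxx},\zeta)|\lesssim
g_n\bigl(\norm\zeta_{H^1}+\norm{\zeta_x}_\infty\bigr).
\end{equation}
For $\Lambda\ge1$ let $\cK=\partial_x^{-1}(1-\chi(D/\Lambda))$. Uniformly
in $\Lambda$,
\[
\Lambda\norm{\cK f}+\norm{\cK f}_{H^1}\lesssim\norm f,\qquad
\norm{\partial_x\cK f}_\infty\lesssim\norm f_\infty .
\]
Put $W=\cK q$ and $q_0=\chi(D/\Lambda)q$, so that
$q^2=q_0(q+W_x)+W_x^2$.

By \eqref{eq:q}, $\norm{\delta q_0^n}\le C_\Lambda\tau g_n$, and hence
$\norm{\max_n|q_0^n|}\le C_\Lambda Y$. By \eqref{eq:str},
$\tau\sum_n|V^n_x(x)|^2\lesssim1$ for all $x$. The Cauchy--Schwarz
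inequality yields
\[
\Bigl|\tau\sum_n\int V_x^nq_0^n(q^n+W^n_x)\,dx\Bigr|
\le C_\Lambda T_0^{1/2}Y^2 .
\]

For the term $W_x^2$, apply \eqref{eq:sbp} to the sequence $q^n$ and
$\cB(V,q,q')=\int V\,\cK q\,\cK q'$, with $\beta\lesssim\Lambda^{-1}$.
By \eqref{eq:U3}, $\delta V^{n+1}/\tau$ equals
$-V^n_{xxx}-\frac12H^n_x$ up to a term bounded in $L^2$, where $H^n$ is
the mean of $U^2$ over $[t_{n-1},t_n]$. The third derivatives combine to
\[
-\int(V_{xxx}W^2+2VWW_{xxx})\,dx=-3\int V_xW_x^2\,dx .
\]
Let $m_n$ be the mean of $\norm U_\infty$ over $[t_{n-1},t_n]$. Then
$|\int H^nW^nW^n_x|\lesssim m_n\norm{y^n}^2$. Using \eqref{eq:q} with
$\zeta=\cK(V^nW^n)$, we see that the bracket in \eqref{eq:sbp} is
\[
-3\tau\int V^n_x(W^n_x)^2\,dx+\mathcal O\bigl(\tau(1+m_n)g_nY\bigr).
\]
By \eqref{eq:str}, $\tau\sum_n(1+m_n)^2\lesssim T_0^{1/2}$. Therefore
\begin{equation}\label{eq:low}
\Bigl|\tau\sum_n\int V^n_x(q^n)^2\,dx\Bigr|
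\le\bigl(C\Lambda^{-1}+C_\Lambda T_0^{1/4}\bigr)Y^2 .
\end{equation}

\emph{Step 2: Terms that can be estimated directly.}
Call $\theta$ special for $(l,m)$ if $l=m$ and $\Omega_l'(\theta)=0$, or
if $l\ne m$ and $\Omega_l(\theta)=\Omega_m(\theta)$. Such points are
isolated. Choose $\cJ$ with $0$ in its interior and no special point at
its ends. For a kernel $k=(k_{lm}(\xi,\eta))$, put
\[
\cT[k,f](y,y')=\frac1{\sqrt{2\pi}}\sum_{l,m}\int_\R\int_{\cJ/h}
k_{lm}(\xi,\eta)f(\eta)\,y_l(\xi)\overline{y'_m(\xi+\eta)}\,d\xi\,d\eta .
\]
The Cauchy--Schwarz inequality gives
\begin{align}
|\cT[k,f](y,y')|&\lesssim\norm y\norm{y'}
\int\sup_\xi|k(\xi,\eta)|\,|f(\eta)|\,d\eta,\label{eq:T1}\\
|\cT[k,f](y,y')|&\lesssim\norm y\norm{y'}\norm f
\sup_\eta\norm{k(\cdot,\eta)}_{L^2},\label{eq:T2}
\end{align}
where in \eqref{eq:T2} $f$ is supported in $|\eta|\le1/h$. By
Plancherel's formula,
$\int V_x(y^2-q^2)=\cT[k,\widehat V](y,y)$, where
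\begin{align*}
k_{lm}&=i\eta\bigl(c_{lm}
-\mathbf 1_{l=m=1}\,\chi(\xi/N_1)\chi((\xi+\eta)/N_1)\bigr),\\
c_{lm}&=\int_0^1\Psi_l(h\xi,x)\overline{\Psi_m(h\xi+h\eta,x)}\,dx .
\end{align*}
On each of the following sets, the integral in \eqref{eq:T1} with
$f=\widehat V^n$ is bounded.
\begin{itemize}
\item $|\eta|\le1$ or $|\eta|\ge N_2$. In the second case,
\eqref{eq:U2} gives the bound $C_jN^{3/2}h^{j\epsilon}$ for every $j$.
\item $|\eta|\le N_2$, $l=m=1$ and $|\xi|\le N_1/2$. Since $\Psi_1$ has
norm one and real mean, $2\int(\Psi_1-1)=-\int|\Psi_1-1|^2$. Hence
$|c_{11}-1|\lesssim(hN_1)^{2p+2}=h^2$, and the bound is $Ch^2N^{3/2}$.
\item $|\eta|\le N_2$, exactly one of $l,m$ is $1$, and
$|\xi|\le2|\eta|$. Orthogonality and Lemma~\ref{lem:disp}(a) give
$|c_{lm}|\lesssim|h\eta|^{p+1}$. The bound is
$Ch^{p+1}N^{p+5/2}\le ChN$.
\end{itemize}
These sets contribute $\mathcal O(T_0Y^2)$ to the sum over $n$. Let
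$k^*$ be $k$ restricted to their complement.

Represent $U$ by \eqref{eq:xsb} on $[t_{n_0},t_{n_0}+1]$, and let
$U^\sharp$ be the part with $|\sigma|>|\eta|^3$. Since $3b>3/2$,
Plancherel's formula in $t$ gives
\[
\norm{\eta\widehat{U^\sharp}}_{L^2_tL^1_\eta}\lesssim
\norm{\langle\eta\rangle^{3b}\widehat{U^\sharp}}_{L^2_{t,\eta}}\lesssim1 .
\]
By \eqref{eq:T1}, this part contributes $\mathcal O(T_0^{1/2}Y^2)$.

\emph{Step 3: The correction for the remaining terms.}
Fix $\sigma$, and restrict $f_\sigma$ and all kernels to the set
$\max\{1,|\sigma|^{1/3}\}\le|\eta|\le N_2$. Put $\lambda=\eta^3+\sigma$,
so that $|\lambda|\le2|\eta|^3$. Let $f^n$ be the mean of
$e^{it\lambda}f_\sigma$ over $[t_{n-1},t_n]$. Since $\tau N^6\le1$,
\begin{equation}\label{eq:df}
\delta f^{n+1}=(e^{i\tau\lambda}-1)f^n
=\tau\bigl(i\lambda+\mathcal O(h^{-6\epsilon})\bigr)f^n .
\end{equation}
Define
\[
\Phi_{lm}=\lambda+\omega_l(\xi)-\omega_m(\xi+\eta),\qquad
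B_{lm}=\frac{k^*_{lm}}{1+i\Phi_{lm}} .
\]
For real $y'$ we have $\cT[B,f](y,y')=\int zy'$ and
$\cT[B,f](y',y)=\int z'y'$, where $z$ and $z'$ are the complex splines
\begin{align*}
z&=\frac1{2\pi}\sum_{l,m}\iint B_{lm}f(\eta)\,y_l(\xi)\,
\phi_m(h\xi+h\eta,x/h)\,d\xi\,d\eta,\\
z'&=\frac1{2\pi}\sum_{l,m}\iint B_{lm}f(\eta)\,
\overline{y_m(\xi+\eta)\,\phi_l(h\xi,x/h)}\,d\xi\,d\eta .
\end{align*}
We claim that, uniformly in $\sigma$,
\begin{equation}\label{eq:claim}
\sup_\eta\norm{B(\cdot,\eta)}_{L^2}\lesssim h^{6\epsilon},\qquad
\norm{z_x}_\infty+\norm{z'_x}_\infty\lesssim\norm f\norm y .
\end{equation}
Assume this for the moment. By \eqref{eq:T2}, we may use \eqref{eq:sbp}
for $\cT[B,\cdot]$ with $\beta\lesssim h^{6\epsilon}\norm{f_\sigma}$, and
$\norm z_Z+\norm{z'}_Z\lesssim\norm f\norm y$. By \eqref{eq:df} and
\eqref{eq:y}, the bracket in \eqref{eq:sbp} is
\[
\tau\cT[i\Phi B,f^n](y^n,y^n)+\mathcal O(\tau g_nY\norm{f_\sigma}).
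\]
Since $k^*=B+i\Phi B$, we obtain
\[
\Bigl|\tau\sum_n\cT[k^*,f^n](y^n,y^n)\Bigr|
\lesssim(h^{6\epsilon}+T_0^{1/2})\norm{f_\sigma}Y^2 .
\]
We integrate in $\sigma$, using $\int\norm{f_\sigma}\,d\sigma\lesssim1$,
and add \eqref{eq:low} and the terms of Step~2. The total is at most
$(C\Lambda^{-1}+C_\Lambda T_0^{1/4}+Ch^{6\epsilon})Y^2$. The lemma
follows by choosing first $\Lambda$, then $T_0$ and $h_0$.

\emph{Step 4: Proof of \eqref{eq:claim}.}
Fix $(l,m)$. We split $\cJ/h$ into the windows
$|h\xi-\theta_*|\le\theta_1$ around the special points $\theta_*$, and
the rest. Here $\theta_1$ is small and fixed. Recall that $h|\eta|\to0$.
Also, $\partial_x[\phi_l(h\xi,x/h)]$ is $h^{-1}e^{i\xi x}$ times a
function that is bounded and Lipschitz in $h\xi$, uniformly in $x$.

(i) \emph{Outside the windows}, $|\Phi|\gtrsim h^{-2}|\eta|$. The same
holds in the window of a crossing at $\theta_*=0$ that involves the
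branch $1$. Indeed, there $|\xi|>2|\eta|$ on the support of $k^*$, and
$|\Phi|\gtrsim h^{-2}|\xi|$ by Lemma~\ref{lem:disp}(c). Thus
$|B|\lesssim h^2$ and $\norm B_{L^2_\xi}\lesssim h^{3/2}$. The
contribution to $z_x$ and $z'_x$ is at most
$C(hN_2)^{1/2}\norm f\norm y$.

(ii) \emph{The window $l=m=1$, $\theta_*=0$.} Here
$|\xi|\ge N_1/2\gg|\eta|$, so $|\Phi|\gtrsim|\eta|\xi^2$ and
$|B|\lesssim\xi^{-2}$. Thus $\norm B_{L^2_\xi}\lesssim N_1^{-3/2}\le h$.
In this window $|\partial_x[\phi_1(h\xi,x/h)]|\lesssim|\xi|$, so the
contribution to $z_x$ and $z'_x$ is at most
$C(N_2/N_1)^{1/2}\norm f\norm y$.

(iii) \emph{The other crossings.} By orthogonality
$|c_{lm}|\lesssim h|\eta|$, so $|B|\lesssim hN_2^2/(1+|\Phi|)$. By
Lemma~\ref{lem:disp}(c), both partial derivatives of $\Phi$ have size
$h^{-2}$. This is true in the variables $(\xi,\eta)$ and in the
variables $(\xi+\eta,\eta)$. Hence
$\norm B_{L^2_\xi}\lesssim(hN_2)^2$, and the integral of $h^{-1}|B|$ in
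either variable is at most $C(hN_2)^2\log(1/h)\lesssim1$. Schur's test
bounds the contribution to $z_x$ and $z'_x$.

(iv) \emph{Zero group velocity.} Let $l=m$, $\Omega_l'(\theta_*)=0$ and
$(l,\theta_*)\ne(1,0)$. Write $\Phi=-h^{-1}\eta G$, with
\[
G=h^{-1}\int_0^1\Omega_l'(h\xi+sh\eta)\,ds-h(\eta^2+\sigma/\eta).
\]
Up to errors $\mathcal O(\theta_1+hN_2)$, we have
$G_\xi=\Omega_l''(\theta_*)$ and $G_\eta=\frac12\Omega_l''(\theta_*)$.
These are nonzero by Lemma~\ref{lem:disp}(b). So $G$ has a single zero
$\xi_0(\eta)=\theta_*/h+\mathcal O(\eta)$ in the window, and
$-\frac23\le\xi_0'\le-\frac13$ on each of the two intervals of $\eta$.
Since $|\Phi_\xi|\gtrsim|\eta|/h$, we get
$\norm B_{L^2_\xi}\lesssim(h|\eta|)^{1/2}\le h^{6\epsilon}$.

Next, $h^{-1}B=-c_{ll}/(G+ih/\eta)$ and $|G_{\xi\xi}|\lesssim h$. We
freeze the coefficients at $\xi=\xi_0(\eta)$. The kernel acting on
$f(\eta)y_l(\xi)$ in $z_x(x)$ becomes
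\[
\frac{d(\eta,x)\,e^{i\xi x}}{\xi-\xi_0(\eta)+is(\eta)}+\mathcal O(h),
\]
with $d$ bounded and $s(\eta)$ real and nonzero. The term
$\mathcal O(h)$ is estimated as in (i). The operator
\[
\mathcal Mg(\xi_0)=\sup_{s\ne0}
\Bigl|\int\frac{g(\xi)\,d\xi}{\xi-\xi_0+is}\Bigr|
\]
is bounded on $L^2$, being dominated by the Poisson maximal functions of
$g$ and of its Hilbert transform. Let $g$ be $e^{i\xi x}y_l(\xi)$
restricted to the window. As $|\xi_0'|\ge\frac13$, the main term is at
most
\[
C\int|f(\eta)|\,\mathcal Mg(\xi_0(\eta))\,d\eta\lesssim\norm f\norm y .
\]
For $z'_x$ we use the variable $\xi+\eta$. The pole is then at
$\xi_0(\eta)+\eta$, whose derivative lies in $[\frac13,\frac23]$.
Shifting the window by $\eta$ changes the kernel by $\mathcal O(h)$, so
the same argument applies. This proves \eqref{eq:claim}.
\end{proof}

We can now state and prove the convergence theorem.

\begin{theorem}\label{theo:main}
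Let $r\ge2$, $p=2\lfloor r/2\rfloor$, $K\ge2$ and $M,T>0$, and let
$\varphi$ satisfy \eqref{eq:weight}. There are $c,C>0$, depending only
on these quantities, with the following property. Let
$\norm{u_0}_{L^2(\R)}\le M$, let $u$ be the solution of \eqref{eq:main},
and put
\[
\cE=\bigl\|\min\{1,\Dt\langle\xi\rangle^6
+\Dx^p\langle\xi\rangle^{p+3/2}\}\,\widehat u_0\bigr\|_{L^2(\R)} .
\]
If $\Dx,\Dt,\cE\le c$, then \eqref{eq:scheme} has an admissible solution
on $[0,T]$, and every admissible solution satisfies
\begin{equation}\label{eq:error}
\norm{u^{\Dx}-u}_{C([0,T];L^2(\R))}\le C\cE .
\end{equation}
In particular, for every $u_0\in L^2(\R)$, $u^{\Dx}\to u$ in
$C([0,T];L^2(\R))$ as $(\Dx,\Dt)\to(0,0)$ in any manner. If
$u_0\in H^s(\R)$ with $s>0$, then
\begin{equation}\label{eq:rate}
\norm{u^{\Dx}-u}_{C([0,T];L^2(\R))}\le
C\Bigl(\Dt^{\min\{\frac s6,1\}}+\Dx^{\min\{\frac{2ps}{2p+3},p\}}\Bigr)
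\norm{u_0}_{H^s(\R)} .
\end{equation}
\end{theorem}
\begin{proof}
Let $\tU^n=\cR U(t_n)$, $w^n=u^n-\tU^n$ and
$y^n=P(\sqrt\varphi\,w^n)$. Since $w^0=P(u_0-\cR U(0))$, we have
$\norm{w^0}\lesssim\cE$ by \eqref{eq:lift} and \eqref{eq:U1}.

We argue by induction. Suppose that $t_m\le T$ and $\norm{w^n}\le1$ for
$n<m$. By Lemma~\ref{lem:solve} an admissible $u^m$ exists. Any such
$u^m$ has $\norm{w^m}\le M_1$, where $M_1\ge M+1$ depends only on
$M,K,\varphi$. So Lemmas~\ref{lem:energy} and~\ref{lem:time} apply for
$n\le m$, with $\varepsilon=C\cE$ by Lemma~\ref{lem:cons}.

By \eqref{eq:lift}, \eqref{eq:U2} and \eqref{eq:U3},
\[
\norm{\tU^n_x-V^n_x}_\infty\lesssim h^pN^{p+3/2}+\cE\lesssim1,\qquad
\norm{V^n_x}_\infty\lesssim N^{3/2}\le h^{-2}.
\]
Lemma~\ref{lem:super} gives
$\norm{y^n-\sqrt\varphi\,w^n}\lesssim h^2\tn{w^n}$. Hence
\[
\int\varphi\tU_x^n(w^n)^2\,dx
=\int V^n_x(y^n)^2\,dx+\mathcal O(\norm{w^n}\tn{w^n}).
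\]
For $n_0<n_1\le m$ with $t_{n_1}-t_{n_0}\le T_0$, set
\[
X^2=\max_{n_0\le n\le n_1}\norm{w^n}^2
+\sum_n\bigl(\norm{\delta w^n}^2+\tau\tn{w^n}^2\bigr).
\]
Lemma~\ref{lem:time} gives $Y\lesssim X+\cE$. We sum \eqref{eq:energy}
from $n_0+1$ to each index up to $n_1$, and apply Lemma~\ref{lem:key}.
This yields
\[
X^2\le C(\norm{w^{n_0}}^2+\cE^2)+C(\kappa+T_0^{1/2})(X^2+\cE^2),
\]
with $C$ independent of $\kappa$ and $T_0$. Fix $\kappa$ and then $T_0$
so small that $X\lesssim\norm{w^{n_0}}+\cE$. If $\tau\le T_0$, at most
$2T/T_0+1$ such intervals cover $[0,t_m]$. Therefore
$\norm{w^m}\le C\cE$, with $C$ independent of $m$. For small $c$ this is
at most $1$, which closes the induction.

The piecewise linear interpolant of $\tU^n$ differs from $u$ by
$\mathcal O(\cE)$, by \eqref{eq:lift}, \eqref{eq:U1} and \eqref{eq:U3}.
This proves \eqref{eq:error}. For fixed $u_0\in L^2$, dominated
convergence gives $\cE\to0$. Finally, \eqref{eq:rate} follows from
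$\min\{1,x\}\le x^\vartheta$ for $0\le\vartheta\le1$.
\end{proof}

\section{Examples showing sharpness}\label{sec:examples}
Long wave packets at frequency $N$ show that both exponents in
\eqref{eq:rate} are optimal for $0<s\le\min\{6,p+3/2\}$. In this range,
elements of odd degree $r$ therefore have the same order as elements of
degree $r-1$. The case $s=0$ shows that the convergence is not uniform
on any ball of $L^2$ centred at the origin.

\begin{theorem}\label{theo:sharp}
In the setting of Theorem~\ref{theo:main}, let $s\ge0$. There is $c_1>0$
such that, for all sufficiently small $\Dx$ and $\Dt$, there is a
Schwartz function $u_0$ with $\norm{u_0}_{H^s}\le M$ and $\cE\le c$ for
which every admissible solution satisfies
\[
\norm{u^{\Dx}-u}_{C([0,T];L^2(\R))}\ge
c_1\bigl(\Dt^{s/6}+\Dx^{2ps/(2p+3)}\bigr).
\]
\end{theorem}
\begin{proof}
Let $g$ be real, with $\widehat g\in C_c^\infty$ and $\norm g^2=2$. Put
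\[
u_0(x)=\beta N^{-s}\ell^{-1/2}g(x/\ell)\cos Nx,\qquad
\beta=\min\{c,2^{-s}M\}.
\]
We keep $h,\tau$ fixed and let $\ell\to\infty$; the symbol $o(1)$ refers
to this limit. For large $\ell$ we have
$\cE\le\norm{u_0}=\beta N^{-s}$ and $\norm{u_0}_{H^s}\le M$. The support
of $\widehat u_0$ shrinks to $\{\pm N\}$, and
$\norm{\widehat u_0}_{L^1}\to0$.

The Airy solution $u_L=e^{itD^3}u_0$ tends to zero in $W^{1,\infty}$.
Since
\[
\frac d{dt}\norm{u-u_L}\le
\norm{\partial_xu_L}_\infty(\norm{u-u_L}+\norm{u_0}),
\]
we have $u=u_L+o(1)$ in $C([0,T];L^2)$.

Let $\tU^n=\cR(1-i\tau\omega_1(D))^{-n}u_0$. It solves
$\delta\tU^n+\tau A_h\tU^n=0$, and it also tends to zero in
$W^{1,\infty}$. Its residual is
\[
\mathcal F^n(v)=a(\tU^n,(1-P)(\varphi v))+(\tU^n\tU^n_x,\varphi v).
\]
As $\norm{\varsigma\tU^n_x}\le ChN\norm{u_0}+o(1)$,
Lemma~\ref{lem:super} shows that Lemma~\ref{lem:energy} applies with
$\varepsilon=ChN\norm{u_0}+o(1)$. The required bound on $u^n$ comes from
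Theorem~\ref{theo:main}. Gronwall's inequality and \eqref{eq:lift} give
\[
\norm{u^n-u(t_n)}\ge
\bigl(|(1-i\tau\omega_1(N))^{-n}-e^{it_nN^3}|-ChN\bigr)\norm{u_0}-o(1).
\]
By Lemma~\ref{lem:disp}(a) and $\tau N^6\le1$, the modulus on the right
equals
\[
|e^{-t_n\zeta}-1|+\mathcal O(hN+N^{-3}),\qquad
\zeta=\tfrac12\tau N^6-i\gamma h^{2p}N^{2p+3}.
\]
The definition of $N$ gives $\min\{\frac12,|\gamma|\}\le|\zeta|\le2$.
Choose $t_n$ between $\frac12\min\{1,T\}$ and $\min\{1,T\}$. Then
$|e^{-t_n\zeta}-1|\gtrsim1$. For small $h,\tau$ and large $\ell$, the
error is thus bounded below by a constant times
$N^{-s}=\max\{\tau^{s/6},h^{2ps/(2p+3)}\}$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:count}}\label{sec:app}
We show that the dispersion relation is a quartic equation in
$\tan(\theta/2)$, and that it has a nonreal root when $\omega\ne0$.
Letters introduced in this appendix are independent of their earlier
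use.

\subsection{Reduction to a quartic}
For $\theta\notin2\pi\Z$, let $J=2\partial_x^{-1}$ on $L^2(0,1)$, with
the boundary condition $v(1)=e^{i\theta}v(0)$. This operator is
skew-adjoint, and $S^\theta=J^2\Pol_{r-2}$. We have
$JL_0=L_1-i\cot\frac\theta2$ and $(2k+1)JL_k=L_{k+1}-L_{k-1}$ for
$k\ge1$. Thus $L_k=q_k(J)1$, where
\[
q_{k+1}(x)=(2k+1)xq_k(x)+q_{k-1}(x),\qquad
q_0=1,\quad q_{-1}=i\cot\tfrac\theta2 .
\]
The $q_k$ are orthogonal for the spectral measure of $J$ at the vector
$1$. Their norms and leading coefficients do not depend on $\theta$. In
the basis $J^2L_k$, the eigenvalue problem gives
\[
\Delta(\theta,\omega):=\sin^4\tfrac\theta2\,
\det\bigl((8J+i\omega J^4)L_j,L_k\bigr)_{j,k=0}^{r-2}
=m(\theta)\prod_l(\omega-\Omega_l(\theta)),
\]
where $m$ is the leading coefficient in $\omega$.

We use the Christoffel--Heine formula \cite{BH}. If $\pi_k$ are the
monic orthogonal polynomials of a measure $\mathfrak m$ on a line, and
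$x_0,\dots,x_3$ are distinct, then
\[
\det\Bigl(\int\pi_j\overline{\pi_k}\prod_{l=0}^3(x-x_l)\,d\mathfrak m
\Bigr)_{j,k<n}
=\pm\frac{\det(\pi_{n+k}(x_j))_{j,k=0}^3}{\prod_{j<k}(x_k-x_j)}
\prod_{k<n}\norm{\pi_k}^2_{L^2(\mathfrak m)} .
\]
Let $\omega\ne0$, and let $x_j$ be the roots of $8x+i\omega x^4$. Then
$\Delta(\cdot,\omega)$ is a nonzero constant times
$\det(\sin\frac\theta2\,q_{r-1+k}(x_j))_{j,k=0}^3$, which is a quartic
form in $v=(\sin\frac\theta2,i\cos\frac\theta2)$. Since $\Delta$ is a
polynomial in $\omega$, both $m$ and $\Delta(\cdot,0)$ are quartic forms
too. In particular $m$ has no poles, and it suffices to count the zeros
of $\Delta$.

An eigenfunction with eigenvalue zero has derivative proportional to
$L_{r-1}$. For $\theta\notin2\pi\Z$ this forces
$e^{i\theta}=(-1)^{r-1}$. So $\Delta(\cdot,0)\not\equiv0$, which settles
the case $\omega=0$.

By complex conjugation we may now assume $\omega=-8/\alpha^3$ with
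$\alpha>0$. We may also assume that $\omega$ is an eigenvalue for some
$\theta$. This implies
\begin{equation}\label{eq:alpha}
\alpha\ge\alpha_r:=\frac{12}{r(3r+4)} .
\end{equation}
Indeed, for continuous quasi-periodic piecewise polynomials of degree
$k$, $(f',g)=\frac12(f',g)-\frac12(f,g')$. In the orthonormal Legendre
basis this form has entries $\pm\sqrt{(2j+1)(2l+1)}$ for odd $j+l$, and
zero otherwise. Its norm is at most the Hilbert--Schmidt norm of one
off-diagonal block, which is $n_k=\frac12(k+1)\sqrt{k(k+2)}$. For a
normalized eigenfunction $\phi$ we get $\norm{\phi'}\le n_r$, and
\[
|\omega|=|(\phi',\phi'')|\le n_{r-1}n_r^2
\le\tfrac18r^3(r+1)^2(r+2)\le\tfrac18r^3(r+\tfrac43)^3 .
\]

\subsection{A criterion for a nonreal root}
The roots are $x_0=0$, $x_1=i\alpha$, $x_3=\alpha e^{-i\pi/6}$ and
$x_2=-\overline{x_3}$. Let $F_j$ be the composition of the maps
$f\mapsto(2k+1)x_j+1/f$, applied in the order $k=0,\dots,r$. Its matrix
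sends $v$ to $v_j=\sin\frac\theta2\,(q_{r+1},q_r)(x_j)$. By the
recurrence, $\Delta$ is a multiple of $\det(v_j,x_jv_j)_{j=0}^3$. Put
$[jk]=\det(v_j,v_k)$. Laplace expansion and Pl\"ucker's identity show
that $\Delta$ is a nonzero multiple of
\[
Q=[02][13]-\lambda[03][12],\qquad
\lambda=\frac{(x_0-x_2)(x_1-x_3)}{(x_0-x_3)(x_1-x_2)}=e^{-i\pi/3}.
\]
We regard $v$ as a point of the Riemann sphere. Real $\theta$
corresponds to the imaginary axis. As $\Delta$ is real up to a constant
factor, the zeros of $Q$ are symmetric about this axis. It therefore
suffices to show that $Q\not\equiv0$ has a zero in the right half-plane
$\mathbb H$.

Let $d$ be the hyperbolic distance on $\mathbb H$, for the metric
$|df|/\re f$. The maps $F_0$ and $F_1$ are isometries. Two consecutive
steps $k-1,k$ of $F_3$ map $\mathbb H$ onto a disc of hyperbolic
diameter $\log(1+z_k^{-2})$, where
$z_k=\frac{\sqrt3}2\alpha\sqrt{4k^2-1}$. Such a map has Lipschitz
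constant $e^{-2\arsinh z_k}$. So the Lipschitz constant $\varrho$ of
$F_3$ satisfies
\begin{equation}\label{eq:rho}
\log\frac1\varrho\ge2\sum_{k=r,r-2,\ldots\ge1}\arsinh z_k .
\end{equation}

Let $A$ be the hyperbolic centre of $F_3(\mathbb H)$, and let
$B=F_3^{-1}(A)$. Choose unit disc coordinates, centred at $B$ in the
source and at $A$ in the target, in which $F_3(w)=\varrho w$. By
reflection, $F_2(w)=w/\varrho$. For $j=0,1$,
\[
F_j(w)=\frac{w-c_j}{u_j(1-\overline{c_j}w)},\qquad|u_j|=1,\qquad
|c_j|=\tanh\frac{d_j}2,\qquad d_j=d(A,F_jB).
\]
In this coordinate, up to a common nonzero factor,
\begin{align*}
Q(0)&=(1-\lambda)\varrho c_0c_1,\\
Q'(0)&=c_1\bigl(u_0(1-\lambda\varrho^2)-(1-\lambda)\varrho\bigr)
-c_0\bigl(u_1(\lambda-\varrho^2)+(1-\lambda)\varrho\bigr).
\end{align*}
A polynomial of degree at most four with $|Q'(0)|>4|Q(0)|$ has a zero in
the open unit disc. We have $|1-\lambda|=1$ and
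$\kappa:=|1-\lambda\varrho^2|=|\lambda-\varrho^2|\ge1-\varrho^2$. So it
suffices that
\[
(\kappa-\varrho)|c_1|-(\kappa+\varrho)|c_0|>4\varrho|c_0c_1| .
\]
This inequality persists when $d_0$ decreases or $d_1$ increases.
Multiplying it by $\cosh\frac{d_0}2\cosh\frac{d_1}2$, we see that it
follows from
\[
(1-\varrho^2)\sinh\tfrac{d_1-d_0}2>\varrho\,\Theta(\tfrac{d_0+d_1}2),
\qquad\Theta(x)=\sinh x+2\cosh x-2 .
\]
Put $f_j=F_j(1)$, $D_0=d(f_3,1)$, $D_1=d(f_3,f_1)$ and
$E=(1+\varrho)d(B,1)$. As $f_0=1$, we have $d_0\le D_0+E$ and
$d_1\ge D_1-E$. It remains to find $\Gamma\in(0,D_1-D_0]$ with
\begin{equation}\label{eq:goal}
(1-\varrho^2)\sinh(\Gamma/2-E)>\varrho\,\Theta(D_0+\Gamma/2).
\end{equation}

\subsection{Estimates of the distances}
Put $\nu=r+1$ and $\mu=\nu\alpha$. We use standard formulas for
spherical Bessel functions \cite[\S\S10.47--10.51]{DLMF}. Let $Y_k$ be
the Bessel polynomials, which satisfy the recurrence of $q_k$ with
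$Y_{-1}=Y_0=1$. Then $f_j=f(1/x_j)$, where
$f(t)=Y_{r+1}(1/t)/Y_r(1/t)$. Let
$\iota(t)=I_{r+3/2}(t)/I_{r+1/2}(t)$. By the recurrence for modified
Bessel functions, $F_2(\tanh t)=\iota(t)$ at $t=1/\overline{x_3}$. Let
$D_*=d(\iota(1/\overline{x_3}),1)$. We claim that
\begin{equation}\label{eq:D0}
D_0\le\bar D:=\arsinh\frac{2\mu}{\sqrt3},\qquad
\sinh D_*\le\frac{(2\nu+1)\alpha}{\sqrt3}.
\end{equation}

Both $f$ and $\iota$ map $\mathbb H$ into itself. They solve
$g'=\pm(g^2-1)-2\nu g/t$, with the upper sign for $f$. Thus
$e=(g-1)/(g+1)$ solves $e'=\pm2e-\nu(1-e^2)/t$. On either ray
$|\arg t|=\pi/6$, with $s=|t|$, the function
$D=d(g,1)=2\operatorname{artanh}|e|$ therefore satisfies
\[
\Bigl|\frac{dD}{ds}\mp\sqrt3\sinh D\Bigr|\le\frac{2\nu}s .
\]
For $f$, if $\sqrt3\sinh D>2\nu/s$ at some point, then $D$ increases
from there on. This contradicts $f(\infty)=1$. For $\iota$, the function
$H=\sqrt3\,s\sinh D$ satisfies $H'\le\sqrt3(2\nu+1-H)\cosh D$. It tends
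to $2\nu+1$ as $s\to0$, since $\iota\sim t/(2\nu+1)$. Hence
$H\le2\nu+1$, and \eqref{eq:D0} follows.

At $t=1/\overline{x_3}$ we have
$d(\tanh t,1)=d_*:=\log\coth\frac{\sqrt3}{2\alpha}\le\alpha/\sqrt3$.
The map $F_2^{-1}$ has Lipschitz constant $\varrho$, and sends $A$ to
$B$ and $\iota(t)$ to $\tanh t$. Hence
$d(B,1)\le d_*+\varrho(D_*+D_0+\varrho\,d(B,1))$. With \eqref{eq:D0}
this gives
\begin{equation}\label{eq:E}
E\le d_*+\frac\varrho{1-\varrho}\,\frac{(4\nu+2)\alpha}{\sqrt3}.
\end{equation}

Finally we bound $D_1$ from below. We have
\[
G:=|Y_r(i\alpha)|^2
=\sum_{j=0}^r\frac{(r+j)!\,(2j)!}{(r-j)!\,j!^2}
\Bigl(\frac\alpha2\Bigr)^{2j}.
\]
Each term increases with $r$, both for fixed $\alpha$ and for fixed
$\mu$. In particular $|f_1|\ge1$. The recurrence gives
$\re(Y_{k+1}\overline{Y_k})(i\alpha)=1$, so $\re f_1=1/G$. The function
$y(t)=e^{-t}Y_r(1/t)$ solves $y''=(1+r\nu t^{-2})y$, and
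$f=\nu/t-y'/y$. For $\re t\ge0$, $t\ne0$, it follows that
\[
|y(t)|^2\im\bigl(f(t)-\nu/t\bigr)
=r\nu\int_0^\infty|y(t+s)|^2\,\im\bigl((t+s)^{-2}\bigr)\,ds .
\]
Thus $\im f_1\ge\mu$ and $\im f_3\le-\mu/2$. Using $|f_3|\le e^{D_0}$,
we obtain
\begin{equation}\label{eq:D1}
\begin{aligned}
\cosh D_1&=\frac{|f_3|^2+|f_1|^2-2\im f_3\im f_1}{2\re f_3\re f_1}\\
&\ge G\Bigl(1+\frac{\mu^2}2(1-\tanh D_0)\Bigr)\cosh D_0 .
\end{aligned}
\end{equation}

\subsection{Conclusion}
\emph{Case 1: $r=2$.} We count directly. With $c=\cot\frac\theta2$, the
only branch is $\Omega_1=120c/(15c^4+15c^2+2)$, and it vanishes at
$c=\infty$. The polynomial $15c^4+15c^2+2-120c/\omega$ has positive
second derivative, so it has at most two real zeros.

\emph{Case 2: $r\ge3$ and $\mu\le1$.} By \eqref{eq:alpha}, $r\ge4$. We
first show that $\varrho\le0.04$. It suffices that the right side of
\eqref{eq:rho} exceeds $3.22$ at $\alpha=\alpha_r$. For $r=4,\dots,8$ it
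exceeds $3.32$, $3.47$, $3.45$, $3.52$, $3.50$, respectively. For
$r\ge9$ we have $z_k\le0.68$, so $\arsinh z_k\ge0.93z_k$. Also
$\sum z_k\ge\sqrt3$, because $\sqrt{4k^2-1}\ge2k-\frac13$. The bound
follows from $1.86\sqrt3>3.22$.

We take $\Gamma=\mu/2$. Let $x=\tanh D_0$. By \eqref{eq:D0},
$x\le\frac2{\sqrt3}\mu(1-x^2/2)$, and in particular
$\mu^2\ge\frac34x^2$. Since $r\ge4$, we have
$G\ge1+0.4\mu^2+0.216\mu^4$. Hence, by \eqref{eq:D1},
\begin{align*}
\cosh D_1/\cosh D_0&\ge1+\mu^2(0.9-0.5x+0.16x^2),\\
\cosh(D_0+\tfrac\mu2)/\cosh D_0
&=\cosh\tfrac\mu2+x\sinh\tfrac\mu2\le1+\mu^2(0.73-0.3x^2).
\end{align*}
As $0.17-0.5x+0.46x^2>0$, we have $\Gamma\le D_1-D_0$.

Next, $d_*\le1/\sinh(5\sqrt3/\mu)\le0.0004\mu$, so \eqref{eq:E} gives
$E\le0.107\mu$. The left side of \eqref{eq:goal} is therefore at least
$0.142\mu$. By the addition formulas, $\Theta(\bar D+\mu/4)+2$ is a sum
of products of nonnegative increasing convex functions of $\mu$. So
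$\Theta(\bar D+\mu/4)$ is convex. It vanishes at $\mu=0$ and is less
than $3.32$ at $\mu=1$. The right side of \eqref{eq:goal} is thus at
most $0.133\mu$, and \eqref{eq:goal} holds.

\emph{Case 3: $r\ge3$ and $\mu\ge1$.} By \eqref{eq:D1} we may take
$\Gamma=\log G$. Let
$\bar\varrho=\exp(-2\arsinh z_r-2\arsinh z_{r-2})\ge\varrho$, and let
$\bar E$ be the right side of \eqref{eq:E} with $\bar\varrho$ in place
of $\varrho$. Since $\Theta(x)\le\frac32e^x$ for $x\ge0$,
\eqref{eq:goal} follows from
\[
\Sigma:=\frac{e^{2\bar E}}G
+\frac{3\bar\varrho}{1-\bar\varrho^2}\,e^{\bar D+\bar E}<1 .
\]
For fixed $\mu$, the quantities $\bar\varrho$, $\bar E$ and $1/G$
decrease with $r$. So it suffices to treat $r=3$ with
$\alpha\ge\alpha_3=\frac4{13}$, and $r=4$ with $\alpha\ge\frac15$.

In both ranges $z_r^2\ge1+4\alpha^2$. Let $\beta=1/(1+2\alpha^2)$, and
let a dot denote $\alpha\,d/d\alpha$. Then
\begin{gather*}
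\frac{\dot{\bar\varrho}}{\bar\varrho}
\le-\frac{2z_r}{\sqrt{1+z_r^2}}\le\beta-2,\qquad
\dot d_*=\frac{\sqrt3/\alpha}{\sinh(\sqrt3/\alpha)}\le1-\beta,\\
\dot{\bar D}\le1,\qquad
\frac{\dot G}G\ge2-\frac2G\ge2-2\beta .
\end{gather*}
In particular $\bar E-d_*$ decreases with $\alpha$, and both terms of
$\Sigma$ are nonincreasing in $\alpha$. At the two endpoints, direct
evaluation gives the following bounds.
\[
\begin{array}{c|ccccc}
(r,\alpha)&\bar\varrho&e^{\bar E}&e^{\bar D}&G&\Sigma\\ \hline
(3,4/13)&<0.0346&<1.130&<3.160&>2.162&<0.97\\
(4,1/5)&<0.0301&<1.083&<2.683&>1.745&<0.94
\end{array}
\]
This proves Lemma~\ref{lem:count}.\qed

\end{document}
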